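\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{fullpage}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Std}{\operatorname{Std}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\perm}[2]{\left(\begin{smallmatrix}#1\\#2\end{smallmatrix}\right)}

\title{Spectral gap and mixing time of Rauzy diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the spectral gap and the mixing time of Rauzy diagrams, labeled or reduced, up to a factor polynomial in the number of intervals. If the corresponding stratum of Abelian differentials has zeroes of degrees $k_1\geq k_2\geq\dots$, then the mixing time and the inverse of the gap are both $2^{\max(k_1,2k_2)}$ up to such a factor. In particular, the diagrams of the principal strata mix in polynomial time.

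In a nonhyperelliptic class, the exponential factor is caused by rare permutations: from almost all starting points, the walk mixes in polynomial time, whatever the stratum.

The main step is a Poincar\'e inequality for standard permutations. It is obtained by applying the classification of labeled Rauzy classes to subalphabets of bounded size.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Rauzy diagrams are the finite graphs that govern the renormalization of interval exchange maps \cite{Rauzy} and, through the construction of Veech \cite{Veech}, the Teichm\"uller flow. Their labeled version \cite{MMY} is the combinatorial setting of the theorems of Avila--Viana \cite{AV} and Avila--Gou\"ezel--Yoccoz \cite{AGY}.

One knows which permutations belong to the same diagram. This follows from the work of Kontsevich and Zorich \cite{KZ} and of Boissy, who treated reduced classes in \cite{B1} and labeled classes in \cite{B2}. Combinatorial approaches were developed by Fickenscher \cite{F1,F2} and by De~Mourgues and Sportiello \cite{DS}. Delecroix \cite{De} counted the vertices, and De~Mourgues \cite{DM} showed that the diameter is linear when a run of identical moves counts as one step.

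These results do not say whether a diagram has bottlenecks. A labeled diagram on $d$ letters typically has about $d!$ vertices, so connectedness and a bound on the diameter only give a spectral gap of size about $1/d!$. In this paper we find the true size of the gap.

Let $R$ be a Rauzy class, and let $\RR_t,\RR_b$ be the two Rauzy moves. For a real function $f$ on a finite set $X$, we denote by $\bar f(X)$ its mean and we put
$$
V(f;X)=\sum_{x\in X}\big(f(x)-\bar f(X)\big)^2 .
$$
The \emph{spectral gap} of the diagram is
$$
\gap(R)=\min_{f\ \mathrm{nonconstant}}\frac{\E(f)}{V(f;R)},\qquad\text{where}\quad
\E(f)=\sum_{\pi\in R}\ \sum_{\varepsilon\in\{t,b\}}\big(f(\RR_\varepsilon\pi)-f(\pi)\big)^2 .
$$
The \emph{random walk} on $R$ performs each move with probability $1/4$ and stays in place otherwise. Its stationary measure is uniform. The \emph{mixing time} $\tmix(R)$ is the first time at which, for every starting point, the law of the walk is within $1/4$ of the uniform law in total variation.

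\begin{theorem}\label{MT}
There is an absolute constant $C$ with the following property. Let $R$ be a labeled or reduced Rauzy class on $d$ letters, associated to any connected component of a stratum $\HH(k_1,\dots,k_r)$, with $k_1\geq\dots\geq k_r\geq1$. Put $m=\max(k_1,2k_2)$, where $k_2=0$ if $r=1$. Then
$$
d^{-C}\,2^{-m}\leq\gap(R)\leq 2^{15-m}
\qquad\text{and}\qquad
2^{m-13}\leq\tmix(R)\leq d^{C}\,2^{m}.
$$
\end{theorem}

Hence a family of Rauzy diagrams mixes in polynomial time if and only if the degrees of the zeroes are $O(\log d)$. This is the case for the principal strata. For the minimal strata $\HH(2g-2)$, all three components have mixing time $4^g$ up to a polynomial factor. The next result shows that the slowness of the nonhyperelliptic ones is due to a few exceptional starting points.

\begin{theorem}\label{th:typical}
For every $A>0$ there is a constant $C_A$ with the following property. Let $R$ be as in Theorem~\ref{MT}, and assume that the component is not hyperelliptic. For all $\pi\in R$ outside a set of proportion at most $d^{-A}$, and for all $t\geq d^{C_A}$, the law at time $t$ of the walk started from $\pi$ is within $d^{-A}$ of the uniform law in total variation.
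\end{theorem}

Both theorems will be deduced from a statement on the set $\Std(R)$ of standard permutations of $R$, which describe the one-cylinder surfaces of the component. Fickenscher \cite{F1} proved that $\Std(R)$ is connected under \emph{switches}. These are involutions $s_{xy}$ indexed by pairs of letters, see Section~\ref{sec:std}. We prove that this graph never has a narrow bottleneck.

\begin{theorem}\label{th:std}
There is an absolute constant $C$ with the following property. Let $R$ be a nonhyperelliptic labeled Rauzy class on $d$ letters, of genus at least $5$, possibly with marked points. For every function $f$ on $\Std(R)$,
$$
V(f;\Std(R))\leq d^C\sum_{x,y}\ \sum_{\pi\in\Std(R)}\big(f(s_{xy}\pi)-f(\pi)\big)^2 .
$$
\end{theorem}

The proof of Theorem~\ref{th:std} has two parts. A standard permutation is a factorization of a fixed permutation into two long cycles. We first prove a Poincar\'e inequality for these factorizations, in which \emph{any} modification of boundedly many values is allowed. It follows from a formula of Boccara \cite{Boc}, already used in \cite{De}, and from the variance recursion of Carlen--Carvalho--Loss \cite{CCL}, now known as the method of spectral independence \cite{AL,ALO}. We then show that such a modification can be realized by boundedly many switches, as long as it stays in the class. For this we erase all but boundedly many letters and apply the main theorem of \cite{B2} to what is left. Labels are essential here, since the erased letters must be put back.

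Lifting moves from a subalphabet is the idea behind the prefix insertions of \cite{F2} and the boosted dynamics of \cite{DS}. The form that we give to the spin invariant is modeled on the lifting invariant of Serre \cite{Se}. The bottlenecks are copies of the trees of cycles that appear in the hyperelliptic diagrams \cite{Rauzy}. Related reconfiguration problems are studied in \cite{DL} for square-tiled surfaces, and in \cite{An} for Eulerian tours, where one cycle rather than two has to remain long.

Our walk gives the same weight to the two moves. The Masur--Veech measure does not, and we make no claim on how the mixing rate of \cite{AGY} depends on the genus. We have not tried to optimize the exponents.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background}

The letter $C$ denotes absolute constants, which may change from line to line. The constants in $O(\cdot)$ are absolute as well. Products of permutations act from right to left. Classes are labeled unless otherwise stated.

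\subsection{Permutations and Rauzy moves}
Let $\A$ be an alphabet with $d\geq 2$ letters. A \emph{labeled permutation} is a pair $\pi=\perm{T}{B}$ of words, the top and bottom rows, each containing every letter once. It is \emph{irreducible} if no proper nonempty subset of $\A$ is the set of letters of a suffix in both rows. A \emph{reduced} permutation is a labeled one up to renaming the letters.

In the move $\RR_t$, the \emph{winner} is the last letter of $T$. The last letter of $B$ is removed and reinserted in $B$ just after the winner. The move $\RR_b$ is defined by exchanging the roles of the rows. Both moves are bijections of the set of irreducible permutations, and they fix the first letter of each row. The Rauzy classes are the orbits. A labeled diagram is a covering of the corresponding reduced diagram.

A \emph{rotation} is a power of one move. It permutes cyclically the letters that follow the winner in the other row, and it can be undone by a rotation with the same winner. Let $\E_L(f)$ be the sum of $(f(\pi)-f(\pi'))^2$ over the pairs of $R$ that are joined by at most $L$ rotations. For such a pair we have $\pi'=W\pi$, where $W$ is one of $(2d)^L$ products of at most $Ld$ moves. As the moves are bijections, the triangle inequality gives $\|f\circ W-f\|_2^2\leq (Ld)^2\E(f)$. Therefore
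\begin{equation}\label{eq:comp}
\E_L(f)\leq (2d)^L(Ld)^2\,\E(f).
\end{equation}

Write $(w)$ for the cycle defined by a word $w$. If $\alpha$ and $\beta$ are the last letters of $T$ and $B$, we put
$$
\hat c(\pi)=(B)\,(\alpha\ \beta)\,(T)^{-1}.
$$
For a letter $x\neq\alpha,\beta$, the permutation $\hat c(\pi)$ sends the top successor of $x$ to its bottom successor. It is constant on a Rauzy class (this is classical, and is contained in Lemma~\ref{lem:kappa}). Since $\hat c$, $T$ and $\beta$ determine $B$, we have
\begin{equation}\label{eq:size}
|R|\leq d\cdot d!\,.
\end{equation}

The Veech construction associates to a class a connected component of a stratum, possibly with marked points, that is, singularities of degree $0$. The class is \emph{hyperelliptic} if this component is hyperelliptic once the marked points are forgotten. Its genus is half the rank of the antisymmetric matrix $\Omega(\pi)$ defined as follows: if $x$ precedes $y$ in $T$, then $\Omega_{xy}=1$ when $y$ precedes $x$ in $B$, and $\Omega_{xy}=0$ otherwise.

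\begin{definition}
A class, or a permutation in it, is \emph{good} if it is nonhyperelliptic and of genus at least $5$. Marked points are allowed.
\end{definition}

\subsection{Standard permutations}\label{sec:std}
A permutation is \emph{standard} if it has the form
$$
\pi=\begin{pmatrix}a&u&z\\ z&u'&a\end{pmatrix},
$$
where $a,z$ are letters and $u,u'$ are words. Every class contains one \cite{Rauzy}. We introduce a symbol $o$, which stands for the pair $\{a,z\}$, and we put
$$
\sigma=(o\,u),\qquad\tau=(o\,u'),\qquad c=\tau\sigma^{-1}.
$$
These are permutations of $n=d-1$ symbols, and $c$ is even. We have $\hat c(a)=z$, and $c$ is obtained from $\hat c$ by merging $a$ and $z$ into $o$. Thus the standard permutations with given $a$, $z$ and $\hat c$ are identified with
$$
X_c=\{\sigma\ :\ \sigma\text{ and }c\sigma\text{ are $n$-cycles}\}.
$$

Consider the suspension of $\pi$ with imaginary parts $1$ for $a$, $-1$ for $z$, and $0$ for the other letters. It consists of one horizontal cylinder, whose boundary circles read $\sigma$ and $\tau$. The singularities of degree $k$ correspond to the cycles of $c$ of length $k+1$.

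We say that $\pi$, or the pair $(\sigma,\tau)$, is \emph{layered} if $\sigma=(w_1w_2\cdots w_p)$ and $\tau=(w_p\cdots w_2w_1)$ for some words $w_i$. This property is preserved when symbols are deleted from both cycles. Let
$$
E(\pi)=\{x:\sigma(x)\neq\tau(x)\}.
$$
If this set is not empty, then cutting after its elements divides $\sigma$ and $\tau$ into the same words, which we call \emph{runs}. In this case $\pi$ is layered if and only if the runs come in opposite cyclic orders, that is, if and only if any three elements of $E(\pi)$ come in opposite cyclic orders in $\sigma$ and $\tau$.

\begin{lemma}\label{lem:layered}
A standard permutation of genus at least $2$ is hyperelliptic if and only if it is layered.
\end{lemma}

\begin{proof}
Take the suspension above with rationally independent lengths, and forget the marked points. The horizontal saddle connections are the runs, and they have distinct lengths. A hyperelliptic involution acts on the cylinder by a half-turn and must preserve each of these saddle connections, so their two cyclic orders are opposite. Conversely, if they are opposite, we have the one-cylinder diagram of a symmetric permutation, which lies in a hyperelliptic component.
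\end{proof}

If two letters $x,y$ come in the same order in $u$ and $u'$, the \emph{switch} $s_{xy}=s_{yx}$ is
$$
\begin{pmatrix}a&u_1x&u_2y&u_3&z\\ z&u'_1x&u'_2y&u'_3&a\end{pmatrix}\longmapsto
\begin{pmatrix}a&u_2y&u_1x&u_3&z\\ z&u'_2y&u'_1x&u'_3&a\end{pmatrix}.
$$
In all other cases we put $s_{xy}\pi=\pi$. Each $s_{xy}$ is an involution. A nontrivial switch is realized by four rotations, with successive winners $a,x,y,z$.

\subsection{Classification results}
We use two known theorems. The first one is due to Fickenscher \cite{F1}, who calls these moves inner switches; see also \cite[Section~2]{F2}.

\begin{theorem}\label{th:F}
Two standard permutations are in the same labeled Rauzy class if and only if they are joined by a sequence of switches.
\end{theorem}

\begin{theorem}[Kontsevich--Zorich, Boissy]\label{th:B}
Fix the first letters of the two rows and the permutation $\hat c$. In genus at least $2$, there are at most two nonhyperelliptic labeled Rauzy classes with these data.
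\end{theorem}

Here is how this follows from the published statements. The data determine the stratum and the degree $k$ of the singularity at the left endpoint. By \cite{B1}, each component of the stratum then corresponds to one reduced class. Let $n_j$ be the number of singularities of degree $j$. A reduced permutation in this class has exactly
$$
N=\frac{\prod_j n_j!\,(j+1)^{n_j}}{n_k(k+1)}
$$
labelings with the given data, since this is the number of renamings that commute with $\hat c$ and fix the first letters. By \cite[Theorem~1.1]{B2}, a nonhyperelliptic labeled class contains $N/2$ of them if some degree is odd, and all of them otherwise. By \cite{KZ}, the stratum has at most one nonhyperelliptic component in the first case, and at most two in the second.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Subalphabets and the spin invariant}

\subsection{Restrictions and lifts}
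Let $\pi$ be irreducible, and let $S\subset\A$ contain the last letters of both rows. Erasing the other letters gives the \emph{restriction} $\pi|S$. Cutting each row after every letter of $S$ divides it into \emph{blocks}, one for each letter of $S$. For a labeled permutation $\pi'$ on $S$, the \emph{lift} $\iota(\pi')$ is obtained by replacing, in each row, every letter by its block in that row. The map $\iota$ is injective, and $\iota(\pi|S)=\pi$.

Let $\Gamma(\pi,S)$ be the set of permutations that have both last letters in $S$ and can be reached from $\pi$ by moves with winners in $S$.

\begin{lemma}\label{lem:lift}
Assume that $\pi|S$ is irreducible. Then $\iota$ is a bijection from the Rauzy class of $\pi|S$ onto $\Gamma(\pi,S)$, and it takes rotations to rotations.
\end{lemma}

\begin{proof}
Let $\pi'$ be in the class of $\pi|S$, and let $h$ be the length of the last bottom block of $\iota(\pi')$. Then $\RR_t^h$ carries this block to the position just after the winner, so $\RR_t^h\iota(\pi')=\iota(\RR_t\pi')$. At the intermediate steps the last bottom letter is not in $S$, so $\RR_t$ is the only move with winner in $S$. The same holds for $\RR_b$.
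\end{proof}

In particular, $\Gamma(\pi',S)=\Gamma(\pi,S)$ for all $\pi'\in\Gamma(\pi,S)$.

When $\pi$ is standard, we only consider sets $S$ that contain $a$ and $z$. Then $\pi|S$ is standard. Standard permutations on $S$ with the same $a$ and $z$ lift to standard permutations, and switches lift to switches.

\begin{lemma}\label{lem:witness}
Let $\pi$ be a standard permutation of genus at least $5$.
\begin{enumerate}
\item There is a set $S$ of $10$ letters such that $\pi|S$ has genus $5$.
\item If $\pi$ is good, there is a set $W(\pi)$ of at most $19$ letters such that $\pi|S$ is good for all $S\supset W(\pi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Omega_{az}=\Omega_{ax}=\Omega_{xz}=1$ for all letters $x$ of $u$. So the Schur complement of the block indexed by $\{a,z\}$ is the submatrix indexed by the letters of $u$, and this submatrix has rank $2g-2\geq8$. An antisymmetric matrix has an invertible principal submatrix of size equal to its rank, and hence, by expanding the Pfaffian, of every smaller even size. Take one of size $8$, and add $a$ and $z$. This proves (1).

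If $\pi$ is good, it is not layered, so three elements of $E(\pi)$ come in the same cyclic order in $\sigma$ and $\tau$. Add them to the set found in (1), together with their images under $\sigma$ and $\tau$. In the restriction to any larger set, they still belong to $E$ and come in the same cyclic order. This restriction is therefore not layered, and its genus is at least $5$.
\end{proof}

\subsection{An invariant in the double cover of the symmetric group}
Restriction changes the degrees of the singularities. We therefore need a single invariant that covers both the parity of the spin structure \cite{KZ} and its analogue for odd degrees \cite{B2}.

In the Clifford algebra with anticommuting generators $e_x$ ($x\in\A$) of square $1$, put $v_{xy}=(e_x-e_y)/\sqrt2$. For distinct letters we have
\begin{equation}\label{eq:cliff}
v_{xy}^2=1,\qquad v_{yx}=-v_{xy},\qquad v_{xy}v_{x'y'}=-v_{x'y'}v_{xy},\qquad v_{xy}v_{yx'}v_{xy}=-v_{xx'}.
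\end{equation}
The group generated by the $v_{xy}$ maps onto the symmetric group of $\A$ by $v_{xy}\mapsto(x\ y)$, with kernel $\{\pm1\}$. Fix an order on $\A$. For a word $w=x_1\cdots x_p$ with distinct letters, let $\sgn(w)$ be the sign of the permutation that sorts it, and put
$$
\langle w\rangle=\sgn(w)\,v_{x_1x_2}v_{x_2x_3}\cdots v_{x_{p-1}x_p}.
$$
This is a lift of the cycle $(w)$. If $w'$ is obtained from $w$ by inserting a new letter $y$, then
\begin{equation}\label{eq:insert}
\langle w'\rangle=
\begin{cases}
\eta\,\langle w\rangle v_{xy}&\text{if $y$ is inserted just after $x$,}\\
\eta'\,v_{yx}\langle w\rangle&\text{if $y$ is inserted just before $x$,}
\end{cases}
\end{equation}
where the signs $\eta,\eta'$ depend only on $y$ and on the set of letters of $w$. Indeed, the first formula is clear for $x=x_p$. For $x=x_i$ with $i<p$, move $v_{xy}$ to the left across $p-i-1$ factors and use $v_{xx_{i+1}}v_{xy}=-v_{xy}v_{yx_{i+1}}$. The resulting sign $(-1)^{p-i}$ is equal to $\sgn(w')\sgn(wy)$. The second formula is symmetric.

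With $\alpha,\beta$ the last letters of $T,B$, we define
$$
\kappa(\pi)=\langle B\rangle\,v_{\alpha\beta}\,\langle T\rangle^{-1}.
$$
It is one of the two lifts of $\hat c(\pi)$.

\begin{lemma}\label{lem:kappa}
The element $\kappa$ is constant on each Rauzy class. Moreover, given $\pi$ and $S$, there are elements $h_t,h_b$ of the double cover such that $\kappa(\iota(\pi'))=h_b\,\kappa(\pi')\,h_t^{-1}$ for all irreducible $\pi'$ on $S$.
\end{lemma}

\begin{proof}
Let $p$ be the letter before $\beta$ in $B$. If $p=\alpha$, then $\RR_t$ fixes $\pi$. Otherwise the new bottom row $B'$ ends with $p$, and $\langle B'\rangle=\langle B\rangle v_{p\beta}v_{\alpha\beta}$ by \eqref{eq:insert}. By \eqref{eq:cliff},
$$
v_{p\beta}v_{\alpha\beta}v_{\alpha p}=-v_{\alpha p}v_{p\beta}v_{\alpha p}=v_{\alpha\beta},
$$
so $\kappa$ is invariant under $\RR_t$. Exchanging the rows replaces $\kappa$ by $-\kappa^{-1}$, so it is also invariant under $\RR_b$.

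Each row of $\iota(\pi')$ is obtained from that of $\pi'$ by a fixed sequence of insertions of the second kind in \eqref{eq:insert}, and the last letters do not change. This gives the second statement.
\end{proof}

\begin{lemma}\label{lem:signs}
Let $\pi$ be standard, and let $S$ be a set of $10$ letters such that $\pi|S$ has genus $5$. There are two standard permutations on $S$, with the same $a$ and $z$, whose lifts are good and have invariants $\kappa(\pi)$ and $-\kappa(\pi)$.
\end{lemma}

\begin{proof}
The restriction has a single singularity, so its permutation $c$ is a $9$-cycle. Name the symbols by $\mathbb Z/9\mathbb Z$ so that $o=0$ and $c(j)=j-2$. Consider
$$
\pi'=\perm{a&3&2&1&4&5&6&7&8&z}{z&1&2&8&7&6&5&4&3&a},\qquad
\pi''=\perm{a&6&5&3&2&1&4&7&8&z}{z&4&5&1&2&8&7&6&3&a}.
$$
One checks that both have this same $c$. Since $c$ has no fixed point and neither permutation is symmetric, neither is layered.

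They have the same blocks with respect to $\{a,4,5,6,z\}$, and their restrictions to this set are $\perm{a&4&5&6&z}{z&6&5&4&a}$ and its image under the exchange of $4$ and $6$. The first restriction has $\hat c=(4\ 6)(a\ z\ 5)$, so its invariant is $\pm v_{46}v_{az}v_{z5}$. The invariant of the second one is obtained by exchanging $e_4$ and $e_6$, because the signs of the two rows both change. It is therefore the opposite element. By Lemma~\ref{lem:kappa}, $\kappa(\pi'')=-\kappa(\pi')$.

So $\kappa(\pi')$ and $\kappa(\pi'')$ are the two elements $\pm\kappa(\pi|S)$, and the invariants of $\iota(\pi')$ and $\iota(\pi'')$ are the two elements $\pm\kappa(\pi)$. These lifts have genus at least $5$, and they are not layered since their restrictions are not.
\end{proof}

\begin{proposition}\label{prop:class}
Two good permutations with the same first letters and the same invariant $\kappa$ are in the same labeled Rauzy class.
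\end{proposition}

\begin{proof}
Apply Lemmas~\ref{lem:witness} and~\ref{lem:signs} to a standard permutation in the class of the first one. We get two good classes with the given first letters and $\hat c$, and with opposite values of $\kappa$. By Theorem~\ref{th:B} there is no other.
\end{proof}

\subsection{Bounded modifications}
Let $R$ be a good class, so that $\Std(R)\subset X_c$. The \emph{distance} between $\sigma,\sigma'\in X_c$ is the number of symbols $x$ with $\sigma(x)\neq\sigma'(x)$. A ball of radius $j$ has at most $n^{2j}$ elements.

\begin{proposition}\label{prop:local}
The following statements hold.
\begin{enumerate}
\item Every element of $X_c$ is at distance at most $9$ from $\Std(R)$.
\item Two elements of $\Std(R)$ at distance at most $j$ are joined by at most $L(j)$ switches, where $L(j)$ depends only on $j$.
\end{enumerate}
\end{proposition}

\begin{proof}
All the elements of $X_c$ have the same genus. Given one of them, Lemmas~\ref{lem:witness} and~\ref{lem:signs} provide a good standard permutation with the invariant $\kappa$ of $R$. It belongs to $R$ by Proposition~\ref{prop:class}. The successors of the letters outside $S$ have not changed, which proves (1).

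Let $\pi,\pi'$ be as in (2). Let $S$ be the union of $W(\pi)$, $W(\pi')$ and the set of letters where $\sigma$ and $\sigma'$ differ, so that $|S|\leq j+38$. Outside $S$ we have $\sigma=\sigma'$, and therefore $\tau=c\sigma=c\sigma'=\tau'$. Hence $\pi$ and $\pi'$ have the same blocks. By Lemma~\ref{lem:kappa}, their restrictions have the same invariant. These restrictions are good, so by Proposition~\ref{prop:class} and Theorem~\ref{th:F} they are joined by at most $(|S|!)^2$ switches. We lift these switches.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A Poincar\'e inequality for standard permutations}

\subsection{Products of two long cycles}
In this subsection, $c$ is any even permutation of a set $N$ with $n$ elements. The set $X_c$ is not empty \cite{Be}. If $\ell_1,\ell_2,\dots$ are the lengths of the cycles of $c$, then Boccara's formula \cite{Boc} reads
$$
|X_c|=(n-1)!\;p(c),\qquad p(c)=\int_0^1\prod_i\big(t^{\ell_i}-(t-1)^{\ell_i}\big)\,dt .
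$$
Fixed points do not contribute to $p(c)$. Let $\mu=\mu(c)$ be the number of points moved by $c$.

\begin{lemma}\label{lem:p}
We have $p(c)=\frac{2}{\mu+2}+O\big(\frac1{(\mu+2)^2}\big)$ and $p(c)\geq\frac1{C(\mu+2)}$.
\end{lemma}

\begin{proof}
We can assume $\mu\geq3$ and discard the fixed points. Since $c$ is even, the integrand is invariant under $t\mapsto1-t$. With $y=t/(1-t)$, we get
$$
p(c)=2\int_0^{1/2}(1-t)^\mu\prod_i\big(1-(-y)^{\ell_i}\big)\,dt .
$$
There are at most $\mu/2$ factors and $\ell_i\geq2$, so the product differs from $1$ by at most $(1+y^2)^{\mu/2}-1$. For $t\leq1/2$ we have $(1-t)^2+t^2\leq1-t$, and the mean value theorem gives
$$
(1-t)^\mu\big((1+y^2)^{\mu/2}-1\big)\leq\frac\mu2\,t^2(1-t)^{\mu/2-1}.
$$
The integral of the right-hand side is $O(\mu^{-2})$. The main term is $2\int_0^{1/2}(1-t)^\mu dt=\frac2{\mu+1}+O(2^{-\mu})$. This proves the first statement, and the second one for large $\mu$. For bounded $\mu$, $p(c)$ takes finitely many values, all positive.
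\end{proof}

The family of the sets $X_c$ is stable under conditioning. Let $n\geq2$ and
$$
X_c^{x,y}=\{\sigma\in X_c:\sigma(x)=y\}.
$$
This set is empty if $y=x$ or $c(y)=x$. Otherwise, deleting $x$ from the cycles $\sigma$ and $c\sigma$ turns them into $(x\ y)\sigma$ and $(x\ c(y))c\sigma$. So the map $\sigma\mapsto(x\ y)\sigma$ is a bijection
\begin{equation}\label{eq:pin}
X_c^{x,y}\longrightarrow X_{c'},\qquad c'=(x\ c(y))\,c\,(x\ y),
\end{equation}
where $c'$, which fixes $x$, is seen as an even permutation of $N\setminus\{x\}$. This bijection preserves distances.

\begin{lemma}\label{lem:influence}
There is an absolute constant $K$ with the following property. Let $n\geq3$, let $\sigma$ be uniformly distributed in $X_c$, and let $x\neq x'$. If $X_c^{x,y}$ is not empty, then
$$
\sum_{y'}\Big|\,\mathbb P\big(\sigma(x')=y'\mid\sigma(x)=y\big)-\mathbb P\big(\sigma(x')=y'\big)\Big|\leq\frac Kn .
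$$
\end{lemma}

\begin{proof}
By \eqref{eq:pin}, for all but at most two values of $y$,
$$
\mathbb P(\sigma(x)=y)=\frac1{n-1}\,\frac{p(c')}{p(c)},
$$
and the probability is zero for the remaining values. If $c$ fixes $x$, then $c'=c$. If $c$ fixes $y$, then $c'$ is conjugate to $c$. In both cases $p(c')=p(c)$. This leaves at most $\mu$ values of $y$. For these, $|\mu(c')-\mu|\leq4$, so $p(c')/p(c)=1+O(1/\mu)$ by Lemma~\ref{lem:p}. Hence, for every even $c$ and every $x$, the law of $\sigma(x)$ is at $\ell^1$-distance $O(1/n)$ from the uniform law on $N$.

Now apply this to $c'$ and $x'$. The conditional law of $\sigma(x')$ is at distance $O(1/n)$ from the uniform law on $N\setminus\{y\}$, which is at distance $2/n$ from the uniform law on $N$. The lemma follows.
\end{proof}

Fix an integer $n_0\geq\max(3,2K+2)$, and write $\sigma\sim\sigma'$ if the distance between $\sigma$ and $\sigma'$ is at most $n_0$.

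\begin{proposition}\label{prop:Xc}
For every function $f$ on $X_c$,
$$
V(f;X_c)\leq n^{2K+2}\sum_{\sigma\sim\sigma'}\big(f(\sigma)-f(\sigma')\big)^2 .
$$
\end{proposition}

\begin{proof}
Let $\lambda_n$ be the best constant in this inequality, over all even permutations of $n$ symbols. For $n\leq n_0$ all pairs are related, so $\lambda_n\leq1$.

Let $n>n_0$, and let $f$ have mean zero. We work in $L^2$ of the uniform probability on $X_c$. Let $f_x=\varphi_x(\sigma(x))$ be the conditional expectation of $f$ given $\sigma(x)$. For $x\neq x'$, let $\Delta(y,y')$ be the difference between the joint law of $(\sigma(x),\sigma(x'))$ and the product of its marginals. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:influence},
$$
|\langle f_x,f_{x'}\rangle|\leq
\Big(\sum_{y,y'}|\Delta(y,y')|\varphi_x(y)^2\Big)^{1/2}
\Big(\sum_{y,y'}|\Delta(y,y')|\varphi_{x'}(y')^2\Big)^{1/2}
\leq\frac Kn\|f_x\|\,\|f_{x'}\| .
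$$
Hence $\|\sum_xf_x\|^2\leq(K+1)\sum_x\|f_x\|^2$. Since $\sum_x\|f_x\|^2=\langle f,\sum_xf_x\rangle$, we obtain
$$
\sum_x\|f_x\|^2\leq(K+1)\|f\|^2.
$$
So there is a symbol $x$ with $\|f-f_x\|^2\geq(1-\frac{K+1}n)\|f\|^2$, which means that
$$
\Big(1-\frac{K+1}n\Big)V(f;X_c)\leq\sum_yV(f;X_c^{x,y}).
$$
By \eqref{eq:pin}, $\lambda_n\leq(1-\frac{K+1}n)^{-1}\lambda_{n-1}\leq e^{(2K+2)/n}\lambda_{n-1}$, and the result follows.
\end{proof}

\subsection{Back to Rauzy classes}

\begin{proof}[Proof of Theorem~\ref{th:std}]
By Proposition~\ref{prop:local}(1), there is a map $\rho:X_c\to\Std(R)$ which is the identity on $\Std(R)$ and moves each element by at most $9$. Its fibers have at most $n^{18}$ elements. Proposition~\ref{prop:Xc} gives
$$
V(f;\Std(R))\leq V(f\circ\rho;X_c)\leq d^C\sum\big(f(\pi)-f(\pi')\big)^2,
$$
where the sum is over the pairs of $\Std(R)$ at distance at most $n_0+18$. By Proposition~\ref{prop:local}(2), $\pi'=W\pi$ for a product $W$ of at most $L$ switches, where $L=L(n_0+18)$ is an absolute constant. There are at most $d^{2L}$ such products, and each one satisfies
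$$
\|f\circ W-f\|_2^2\leq L^2\sum_{x,y}\|f\circ s_{xy}-f\|_2^2 .\qedhere
$$
\end{proof}

The map $\rho$, Lemma~\ref{lem:p} and \eqref{eq:size} also give the following estimate.

\begin{corollary}\label{cor:size}
A good class $R$ on $d$ letters satisfies $d^{-C}d!\leq|\Std(R)|\leq|R|\leq d\cdot d!$.
\end{corollary}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{From standard permutations to the whole diagram}

Joining a permutation to a standard one may require about $d$ rotations, and exponentially many such paths may merge. We avoid this loss by averaging, after each rotation, over the standard permutations of a growing subalphabet.

\subsection{Stages}
Let $R$ be any labeled class. A \emph{stage} is a pair $(\pi,S)$, together with the choice of a row, such that:
\begin{itemize}
\item $\pi\in R$, and $S$ is the set of letters of a suffix of the chosen row;
\item $S$ contains the last letters of both rows, and $\pi|S$ is standard.
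\end{itemize}
A permutation belongs to at most $2d$ stages. A stage is \emph{good} if $\pi|S$ is good.

Let $(\pi,S)$ be a stage with $S\neq\A$. By symmetry we assume that the chosen row is the top one. Let $S^+$ be the set of letters of the shortest suffix of the bottom row that contains $S$. By irreducibility, $S^+\neq S$. Let $y$ be the first letter of the top row that belongs to $S^+$; it is not in $S$. Let $\pi^+$ be obtained by the rotation that brings $y$ to the end of the bottom row:
\begin{equation}\label{eq:succ}
\pi=\begin{pmatrix}P\ a\ u\ z\\ Q\ z\ w_1\ y\ w_2\ a\end{pmatrix},\qquad
\pi^+=\begin{pmatrix}P\ a\ u\ z\\ Q\ z\ w_2\ a\ w_1\ y\end{pmatrix}.
\end{equation}
Here $S$ is the set of letters of $auz$, and $S^+$ is the set of letters that are not in $Q$. Then $(\pi^+,S^+)$, with the bottom row, is a stage, which we call the \emph{successor} of $(\pi,S)$. The cycles of $\pi^+|S^+$ are
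\begin{equation}\label{eq:cycles}
\sigma^+=(o\ P'\ a\ u),\qquad\tau^+=(o\ w_2\ a\ w_1),
\end{equation}
where $P'$ consists of the letters of $P$ that belong to $S^+\setminus\{y\}$.

\begin{lemma}\label{lem:succ}
A stage is determined by its successor and by $|S|$. The successor of a good stage is good.
\end{lemma}

\begin{proof}
In \eqref{eq:succ}, the top row and $|S|$ determine $a$, and $\pi$ is recovered by bringing $a$ to the end of the bottom row.

Deleting $o$ and the letters of $P'$ in \eqref{eq:cycles} gives the cycles of $\pi|S$, with $a$ in the role of $o$. So if $\pi|S$ is not layered, neither is $\pi^+|S^+$. The genus does not decrease, because $\pi^+|S^+$ is in the class of $\pi|S^+$, and $\Omega(\pi|S)$ is a submatrix of $\Omega(\pi|S^+)$.
\end{proof}

We now attach a sequence of stages to each $\pi_0=\pi\in R$. Let $\beta$ be the last letter of the bottom row, and let $S_1$ be the set of letters of the suffix of the top row that starts at $\beta$. The first letter of the bottom row that belongs to $S_1$ is not $\beta$. Bring it to the end of the top row by a rotation with winner $\beta$. This gives a stage $(\pi_1,S_1)$. Taking successors, we obtain stages
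$$
(\pi_1,S_1),\ (\pi_2,S_2),\ \dots,\ (\pi_J,S_J),\qquad S_1\subsetneq\dots\subsetneq S_J=\A,
$$
where $J<d$ and $\pi_J$ is standard.

\begin{lemma}\label{lem:count}
A given stage $(\pi',S)$ occurs in the sequences of at most $d\,2^{|S|}$ permutations.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:succ}, the previous stages are determined by the set of their sizes. Finally, $\pi_1$ determines $\pi_0$ up to $d$ choices.
\end{proof}

\subsection{Averaging}
Assume now that $R$ is good. For $\pi\in R$, let $\ell$ be the first index such that $(\pi_\ell,S_\ell)$ is good. The \emph{depth} of $\pi$ is $|S_{\ell-2}|$ if $\ell\geq3$, and $0$ otherwise. Let $R_{\leq s}$ be the set of permutations of depth at most $s$.

\begin{proposition}\label{prop:main}
For all $s\geq0$ and all functions $f$ on $R$,
$$
V(f;R_{\leq s})\leq d^C2^s\,\E(f).
$$
\end{proposition}

\begin{proof}
The \emph{packet} of a stage $(\pi,S)$ is the set $O$ of pairs $(\pi',S)$ such that $\pi'\in\Gamma(\pi,S)$ and $\pi'|S$ is standard. In the notation of \eqref{eq:succ}, the prefixes $P$ and $Q$ are parts of the first blocks of the two rows, so they are the same for all these $\pi'$. Thus the elements of $O$ are stages, for the same row, and they have the same set $S^+$. The packets form a partition of the set of stages. By Lemma~\ref{lem:lift}, $O$ is a copy of $\Std(R')$, where $R'$ is the class of $\pi|S$. We regard $f$ as a function on stages, and we use three facts.

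(a) \emph{The successors of the elements of $O$ lie in a single packet $O^+$.} Indeed, any two of them are joined by moves with winners in $S\subset S^+$.

(b) \emph{A good packet $O$ is met by the sequences of at most $d^C|O|$ permutations.} Indeed, the rotations from $\pi$ to $\pi_j$ have their winners in $S_j$, and the last letters of $\pi$ are in $S_1$. So $\pi\in\Gamma(\pi_j,S_j)$. This set depends only on the packet of $(\pi_j,S_j)$ and has $|R'|$ elements, and we apply Corollary~\ref{cor:size} to $R'$.

(c) \emph{The sum $\Sigma$ of $V(f;O)$ over all good packets is at most $d^C\E(f)$.} Indeed, apply Theorem~\ref{th:std} to each class $R'$. A switch of $R'$ lifts to four rotations, and a permutation belongs to at most $2d$ packets. So $\Sigma\leq d^C\E_4(f)$, and we use \eqref{eq:comp}.

Let $\pi\in R_{\leq s}$, and let $O_j$ be the packet of $(\pi_j,S_j)$. It is good for $j\geq\ell$, and $\bar f(O_J)=\bar f(\Std(R))$ does not depend on $\pi$. By the Cauchy--Schwarz inequality,
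$$
\frac1d\big(f(\pi)-\bar f(O_J)\big)^2\leq
\sum_{j=1}^{\ell}\big(f(\pi_{j-1})-f(\pi_j)\big)^2
+\big(f(\pi_\ell)-\bar f(O_\ell)\big)^2
+\sum_{j=\ell}^{J-1}\big(\bar f(O_j)-\bar f(O_j^+)\big)^2 .
$$
We sum over $\pi\in R_{\leq s}$.

Each of $\pi_0,\dots,\pi_\ell$ is within two rotations either of $\pi$, or of some $\pi_j$ with $|S_j|\leq s$. By Lemma~\ref{lem:count}, a given permutation therefore appears among $\pi_0,\dots,\pi_\ell$ for at most $d^C2^s$ elements $\pi$ of $R_{\leq s}$. So the first two terms contribute at most $d^C2^s(\E_1(f)+\Sigma)$.

By (b), the last term contributes at most $d^C\sum_O|O|(\bar f(O)-\bar f(O^+))^2$, where $O$ runs over the good packets with $S\neq\A$. By convexity,
$$
|O|\big(\bar f(O)-\bar f(O^+)\big)^2\leq
2\sum_{(\pi,S)\in O}\Big[\big(f(\pi)-f(\pi^+)\big)^2+\big(f(\pi^+)-\bar f(O^+)\big)^2\Big].
$$
A stage is the successor of at most $d$ stages. So by (a), this contribution is at most $d^C(\E_1(f)+\Sigma)$. We conclude with (c) and \eqref{eq:comp}.
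\end{proof}

\subsection{Deep permutations}
A \emph{mirror word} of $\pi$ is a word $y_1\cdots y_q$ made of consecutive letters of one row, such that $y_q\cdots y_1$ is made of consecutive letters of the other row. If $y_1\cdots y_q$ is in the top row, then
\begin{equation}\label{eq:mirror}
\hat c(y_{i+1})=y_{i-1}\qquad\text{for }1<i<q .
\end{equation}
In the rest of this section, $R$ is good and has no marked points, and $m$ is as in Theorem~\ref{MT}.

\begin{lemma}\label{lem:mirror}
If $\pi$ has depth $j>14$, then $\pi_{\ell-1}$ has a mirror word of length $j-3$.
\end{lemma}

\begin{proof}
We use the notation of \eqref{eq:succ} and \eqref{eq:cycles} for the stage $(\pi_{\ell-2},S_{\ell-2})$. Its successor is not good. Write $au=x_1\cdots x_{j-1}$. For $i\leq j-2$ we have $\sigma^+(x_i)=x_{i+1}$. If we also had $\tau^+(x_i)=x_{i+1}$, then $x_i$ would be followed by $x_{i+1}$ in both full rows of $\pi_{\ell-1}$. Then $\hat c$ would have a fixed point, and $R$ would have a marked point. So $x_1,\dots,x_{j-2}$ belong to the set $E$ of $\pi_{\ell-1}|S_{\ell-1}$.

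If this restriction has genus $g'$, then $|E|$ is the sum of the numbers $k+1$ over its singularities of degree $k\geq1$, so $|E|\leq4g'-4$. As $|E|\geq j-2>12$, we have $g'\geq5$. Since the restriction is not good, it is layered. The letters $x_2,\dots,x_{j-2}$ are consecutive runs of length one, so they appear consecutively and in the reverse order in $\tau^+$, hence in $w_2aw_1$.
\end{proof}

\begin{proposition}\label{prop:depth}
Every permutation of $R$ has depth at most $m+14$. Moreover, if $d\geq30$ and $s\geq14$, then
$$
|R\setminus R_{\leq s}|\leq d^{\,C-s/2}\,|R| .
$$
\end{proposition}

\begin{proof}
Consider a mirror word of length $q$. By \eqref{eq:mirror}, its letters of odd index lie in one cycle of $\hat c$, and so do its letters of even index. The cycle of $\hat c$ that corresponds to a zero of degree $k$ has length at most $k+2$. So $q\leq k_1+2$ if the two cycles are equal, and $\lfloor q/2\rfloor\leq k_2+2$ otherwise. In both cases $q\leq m+5$, and the first statement follows from Lemma~\ref{lem:mirror}.

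By \eqref{eq:mirror}, a mirror word of length $q$ in the top row is determined by its last two letters. Arguing as for \eqref{eq:size}, we see that at most $d^3(d-q+1)!$ elements of $R$ contain such a word. By Lemmas~\ref{lem:count} and~\ref{lem:mirror}, at most $d^C2^j(d-j+4)!$ permutations have depth $j>14$. We now use Corollary~\ref{cor:size} and the inequality $(d-h)!/d!\leq(e/d)^h$. The proportion of permutations of depth greater than $s$ is at most $d^C\sum_{j>s}(2e/d)^j$, and $2e/d\leq d^{-1/2}$ for $d\geq30$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Spectral gap and mixing time}

In this section $R$ has no marked points.

\subsection{Bottlenecks}

\begin{lemma}\label{lem:exist}
If $m\geq13$, then $R$ contains a standard permutation with a mirror word of length $m-10$ inside $u$.
\end{lemma}

\begin{proof}
If $R$ is hyperelliptic, take the symmetric permutation. Otherwise $R$ is good, since $2g-2\geq m$. We can find two disjoint segments of orbits of $c$, of lengths $\lceil m/2\rceil$ and $\lfloor m/2\rfloor$, that avoid $o$. We take both in a longest cycle if $m=k_1$, and one in each of the two longest cycles otherwise. Interlacing them, we get letters $y_1,\dots,y_m$ with $c(y_{i+1})=y_{i-1}$ for $1<i<m$.

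There is an element $\sigma\in X_c$ with $\sigma(y_i)=y_{i+1}$ for $1<i<m$. Indeed, the condition $\sigma(y_2)=y_3$ can be imposed by \eqref{eq:pin}, and the list $y_1,y_3,y_4,\dots,y_m$ satisfies the same relations for $c'$. We continue in this way, and the last set $X_{c'}$ is not empty.

The corresponding standard permutation has the mirror word $y_2\cdots y_{m-1}$. Its restriction to $S=\{a,z,y_2,\dots,y_9\}$ is symmetric, so it has genus $5$. By Lemma~\ref{lem:signs} and Proposition~\ref{prop:class}, we get an element of $\Std(R)$ by changing only the successors of letters of $S$. It still has the mirror word $y_{10}\cdots y_{m-1}$.
\end{proof}

\begin{proposition}\label{prop:trap}
Let $R$ be labeled or reduced, with $m\geq13$. There is a set $U\subset R$ with $|U|=2^{m-13}\leq|R|/2$ such that at most one arrow leaves $U$.
\end{proposition}

\begin{proof}
Say that a permutation has a \emph{tail of length $q$} if one row ends with $y_1\cdots y_q$ and the other one ends with $y_{q-1}\cdots y_1$. Start from the permutation of Lemma~\ref{lem:exist}, with its mirror word $y_1\cdots y_q$, where $q=m-10$. Bring $y_q$ to the end of the top row by a rotation, and then $y_1$ to the end of the bottom row. We obtain a permutation $\pi$ with a tail of length $q$.

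The move with winner $y_1$ defines a cycle of length $q-1$ through $\pi$. Its other vertices are the permutations $\pi^{(i)}$, $2\leq i<q$, whose rows end with
$$
y_1\,y_{i+1}\cdots y_q\,y_2\cdots y_i\qquad\text{and}\qquad y_{q-1}\cdots y_i\cdots y_1 .
$$
So $\pi^{(i)}$ has the tail $y_i\cdots y_1$, of length $i$, with the roles of the rows exchanged. We repeat the construction with this tail, which uses the other move at $\pi^{(i)}$. For a tail of length $2$ the cycle is a loop. In this way we get one permutation for each sequence $q>i_1>\dots>i_h\geq2$, with $h\geq0$, and there are $2^{q-2}$ such sequences.

These permutations are distinct, even as reduced permutations. To see this, call \emph{span} of a move the number of letters that follow the winner in the other row. It does not depend on the labels. If $h=0$, both spans are at least $q-1$. If $h>0$, the two spans are different, the smaller one is $i_h-1<q-1$, and applying the other move $i_h-1$ times gives the permutation associated to $(i_1,\dots,i_{h-1})$. So the sequence can be recovered.

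Let $U$ correspond to the sequences with $i_1=q-1$, which are half of all the sequences. At each vertex of $U$ both moves remain in $U$, except for the move with winner $y_1$ at $\pi^{(q-1)}$.
\end{proof}

\subsection{Proofs of the main results}
We need a standard fact on Markov chains. Let $\mathcal P$ be the transition operator of the walk.

\begin{lemma}\label{lem:markov}
Let $R$ be a labeled class with $d\geq4$, and let $G\subset R$ be nonempty. Assume that $V(f;G)\leq\Lambda\,\E(f)$ for all functions $f$ on $R$, and let $t=\lceil8\Lambda d^3\rceil$. Let $h(\pi)$ be the probability that the walk started from $\pi$ visits $R\setminus G$ at some time in $[0,t]$. Then the law of this walk at time $t$ is within
$$
e^{-d}+h(\pi)+|R\setminus G|/|R|
$$
of the uniform law on $R$ in total variation.
\end{lemma}

\begin{proof}
We can assume $\pi\in G$. Let $\mathcal Q$ be the operator of the walk observed at its successive visits to $G$. It preserves the uniform measure on $G$, and its diagonal entries are at least $1/2$. Thus $2\mathcal Q-1$ is a contraction of $\ell^2(G)$, which gives $\|\mathcal Qf\|^2\leq\langle f,\mathcal Qf\rangle$.

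Let $f$ have mean zero on $G$. Extend it to $R$ by letting $\hat f$ be the expected value of $f$ at the first visit to $G$. Then $\mathcal P\hat f=\hat f$ outside $G$ and $\mathcal P\hat f=\mathcal Qf$ on $G$. So
$$
\langle f,f-\mathcal Qf\rangle=\langle\hat f,\hat f-\mathcal P\hat f\rangle=\frac18\E(\hat f)\geq\frac{\|f\|^2}{8\Lambda}.
$$
Hence $\mathcal Q^t$ has norm at most $e^{-d^3/2}$ on functions of mean zero, and so has its adjoint. By \eqref{eq:size}, the law of the observed walk after $t$ steps is within $|G|^{1/2}e^{-d^3/2}\leq e^{-d}$ of the uniform law on $G$. The two walks agree up to time $t$ with probability at least $1-h(\pi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT}]
We begin with the lower bound on the gap and the upper bound on the mixing time. They pass from a covering to its base, so we can assume that $R$ is labeled.

If $R$ is good, Propositions~\ref{prop:main} and~\ref{prop:depth} give $\gap(R)\geq d^{-C}2^{-m}$.

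If $R$ is hyperelliptic, then $m=2g-2\geq d-3$. A standard permutation of $R$ is symmetric by Lemma~\ref{lem:layered}, so it has no nontrivial switch, and it is unique by Theorem~\ref{th:F}. Every vertex is joined to it by a simple path with at most $d^2$ edges, and $|R|\leq2d\,2^d$ by Lemma~\ref{lem:count}. So $V(f;R)\leq|R|\,d^2\,\E(f)\leq d^C2^m\E(f)$.

The remaining classes have genus at most $4$. Up to renaming there are finitely many of them, and we increase $C$. In all cases, the bound on $\tmix(R)$ follows from Lemma~\ref{lem:markov} with $G=R$.

The two other inequalities are trivial for $m\leq12$, since $\gap(R)\leq8$ and $\tmix(R)\geq1$. For $m\geq13$, let $U$ be given by Proposition~\ref{prop:trap}. As many arrows enter $U$ as leave it. So the indicator function $f$ of $U$ satisfies $\E(f)\leq2$ and $V(f;R)\geq|U|/2$, whence $\gap(R)\leq2^{15-m}$. Finally, start the walk from the uniform law on $U$. Its law is bounded by $1/|U|$ at all times, so it leaves $U$ within $t$ steps with probability at most $t/(4|U|)$. For $t<|U|$, there is therefore a starting point from which the walk is in $U$ at time $t$ with probability greater than $3/4$. Hence $\tmix(R)\geq|U|=2^{m-13}$.
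\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:typical}]
The fibers of the map from a labeled class to the reduced one all have the same cardinality, so we can assume that $R$ is labeled. By increasing $C_A$, we can also assume that $d$ is larger than any given function of $A$. In particular $d\geq30$, and $R$ is good since $d\leq4g-3$.

Let $s\geq14$ and $G=R_{\leq s}$. By Proposition~\ref{prop:main}, Lemma~\ref{lem:markov} applies with a time $t\leq d^C2^s$. Since the uniform measure is stationary, Proposition~\ref{prop:depth} gives
$$
\frac1{|R|}\sum_{\pi\in R}h(\pi)\leq(t+1)\frac{|R\setminus G|}{|R|}\leq2^s\,d^{\,C-s/2},
$$
where $C$ does not depend on $s$. Choose $s$, depending only on $A$, so that the right-hand side is at most $d^{-2A}/3$ for large $d$. By Markov's inequality, $h(\pi)\leq d^{-A}/3$ outside a set of proportion at most $d^{-A}$. For these starting points, and for large $d$, the law of the walk at time $t$ is within $d^{-A}$ of the uniform law. This distance does not increase with time, which concludes the proof.
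\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} V.~L. Alev and L.~C. Lau, \emph{Improved analysis of higher order random walks and applications}, Proceedings of STOC 2020.

\bibitem{An} N.~Anari, \emph{Sampling directed Eulerian tours in $\widetilde O(m^{3/2})$ time}, arXiv:2605.29566.

\bibitem{ALO} N.~Anari, K.~Liu and S.~Oveis Gharan, \emph{Spectral independence in high-dimensional expanders and applications to the hardcore model}, Proceedings of FOCS 2020.

\bibitem{AGY} A.~Avila, S.~Gou\"ezel and J.-C. Yoccoz, \emph{Exponential mixing for the Teichm\"uller flow}, Publ. Math. IH\'ES \textbf{104} (2006), 143--211.

\bibitem{AV} A.~Avila and M.~Viana, \emph{Simplicity of Lyapunov spectra: proof of the Zorich--Kontsevich conjecture}, Acta Math. \textbf{198} (2007), 1--56.

\bibitem{Be} E.~Bertram, \emph{Even permutations as a product of two conjugate cycles}, J. Combin. Theory Ser. A \textbf{12} (1972), 368--380.

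\bibitem{Boc} G.~Boccara, \emph{Nombre de repr\'esentations d'une permutation comme produit de deux cycles de longueurs donn\'ees}, Discrete Math. \textbf{29} (1980), 105--134.

\bibitem{B1} C.~Boissy, \emph{Classification of Rauzy classes in the moduli space of Abelian and quadratic differentials}, Discrete Contin. Dyn. Syst. \textbf{32} (2012), 3433--3457.

\bibitem{B2} C.~Boissy, \emph{Labeled Rauzy classes and framed translation surfaces}, Ann. Inst. Fourier \textbf{63} (2013), 547--572; arXiv:1010.5719.

\bibitem{CCL} E.~A. Carlen, M.~C. Carvalho and M.~Loss, \emph{Determination of the spectral gap for Kac's master equation and related stochastic evolution}, Acta Math. \textbf{191} (2003), 1--54.

\bibitem{De} V.~Delecroix, \emph{Cardinality of Rauzy classes}, Ann. Inst. Fourier \textbf{63} (2013), 1651--1715.

\bibitem{DL} V.~Delecroix and C.~Legrand-Duchesne, \emph{Reconfiguration of square-tiled surfaces}, arXiv:2501.15978.

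\bibitem{DM} Q.~De Mourgues, \emph{A combinatorial approach to Rauzy-type dynamics III: the sliding dynamics, diameter and algorithm}, arXiv:1804.09709.

\bibitem{DS} Q.~De Mourgues and A.~Sportiello, \emph{A combinatorial approach to Rauzy-type dynamics I: permutations and the Kontsevich--Zorich--Boissy classification theorem}, arXiv:1705.01641.

\bibitem{F1} J.~Fickenscher, \emph{A combinatorial proof of the Kontsevich--Zorich--Boissy classification of Rauzy classes}, Discrete Contin. Dyn. Syst. \textbf{36} (2016); arXiv:1212.6742.

\bibitem{F2} J.~Fickenscher, \emph{Labeled and non-labeled extended Rauzy classes}, arXiv:1408.0529.

\bibitem{KZ} M.~Kontsevich and A.~Zorich, \emph{Connected components of the moduli spaces of Abelian differentials with prescribed singularities}, Invent. Math. \textbf{153} (2003), 631--678.

\bibitem{MMY} S.~Marmi, P.~Moussa and J.-C. Yoccoz, \emph{The cohomological equation for Roth-type interval exchange maps}, J. Amer. Math. Soc. \textbf{18} (2005), 823--872.

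\bibitem{Rauzy} G.~Rauzy, \emph{\'Echanges d'intervalles et transformations induites}, Acta Arith. \textbf{34} (1979), 315--328.

\bibitem{Se} J.-P. Serre, \emph{Rel\`evements dans $\widetilde{\mathfrak A}_n$}, C. R. Acad. Sci. Paris \textbf{311} (1990), 477--482.

\bibitem{Veech} W.~A. Veech, \emph{Gauss measures for transformations on the space of interval exchange maps}, Ann. of Math. \textbf{115} (1982), 201--242.

\end{thebibliography}

\end{document}
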